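\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,left=22mm,right=18mm,top=20mm,bottom=27mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\dd}{\mathrm d}

\begin{document}

\title[Dimension-free estimates for polynomial pushforwards]{A short proof of the dimension-free estimates for polynomial pushforwards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f\colon\R^n\to\R^k$ be a polynomial mapping of degree at most $d$ that is
nondegenerate with respect to a log-concave probability measure $\mu$. Kosov
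and Zhukova proved that
\[
\mu(f\in A)\le C\bigl(\lambda_k(A)\bigr)^{\frac1{k(d-1)+1}}
\]
for all Borel sets $A\subset\R^k$, with $C$ independent of $n$, and obtained a
Nikolskii--Besov estimate of the same order. We give a short elementary proof of
both results. One application of the Borsuk--Ulam theorem replaces $\mu$ by a
measure of bounded dimension with exactly the same relevant integrals. In
bounded dimension, both estimates follow from a lower bound for a single minor
of the Jacobian matrix. Neither the Carbery--Wright inequality nor a
localization theorem is assumed. As a supplement, we bound the constants by an
explicit power of the nondegeneracy parameter.
\end{abstract}

\maketitle

\section{Introduction}

The distribution of a polynomial with respect to a log-concave measure obeys
bounds that involve the degree but not the number of variables. For scalar
polynomials, this was established in the works of Bourgain~\cite{Bourgain},
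Carbery and Wright~\cite{CW}, and Nazarov, Sodin, and Volberg~\cite{NSV}, among
others. Kosov and Zhukova~\cite{KZ} recently found the corresponding bounds for
vector-valued polynomials. The purpose of this note is to prove their two main
theorems by a much shorter argument.

We write $\mathcal P_d(\R^n)$ for the real polynomials on $\R^n$ of degree at
most $d$, and $\mathcal P_d(\R^n;\R^k)$ for the $k$-tuples of such polynomials.
Throughout, $k\ge1$, $d\ge2$, and
\[
D:=k(d-1),\qquad \alpha:=\frac1{D+1}.
\]

\subsection{Small-ball estimates}

For a log-concave measure $\mu$ and $f\in\mathcal P_d(\R^n)$, the inequality of
\cite{CW,NSV} bounds $\mu(|f|\le t)$ by $Cd\,(t/\|f\|_{L^2(\mu)})^{1/d}$.
Kosov~\cite{Kos18} showed that, for $f$ of positive variance, the density of
$\mu\circ f^{-1}$ has fractional smoothness $1/d$. This allows one to replace
intervals by arbitrary Borel sets. For mappings $\R^k\to\R^k$ and the uniform
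measure on a ball, a set estimate with exponent $\alpha$ occurs in the work of
Carbery, Ricci, and Wright \cite[proof of Theorem~4.1]{CRW}. Its constant is
expressed through the Jacobian determinant.

\subsection{Algebraic nondegeneracy parameter}

Derivatives do not give a dimension-free measure of nondegeneracy, see
\cite[Example~1.2]{KZ}. The following substitute was introduced in \cite{KZ}.
For $y\in\R^k$, let
\[
F(y):=\bigl(y^{\mathbf m}\bigr)_{1\le|\mathbf m|\le d^{k-1}}
\]
be the vector of all nonconstant monomials of degree at most $d^{k-1}$.

\begin{definition}
Let $\mu$ be log-concave and let the components of
$f\in\mathcal P_d(\R^n;\R^k)$ have positive variances. Put
\[
\hat f_j:=\bigl(\Var_\mu(f_j)\bigr)^{-1/2}\Bigl(f_j-\int f_j\,d\mu\Bigr),
\qquad
\Sigma^d_\mu(f):=\Cov_\mu\bigl(F(\hat f)\bigr).
\]
The mapping $F(\hat f)$ is called the \emph{extended mapping}.
\end{definition}

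\subsection{The dimension-free set estimate}

The first result is \cite[Theorem~1.4]{KZ}.

\begin{theorem}\label{th-set}
Let $a,\eta>0$. Suppose that a log-concave measure $\mu$ on $\R^n$ and a mapping
$f\in\mathcal P_d(\R^n;\R^k)$ satisfy
\begin{equation}\label{eq-hyp}
\Var_\mu(f_j)\ge a\quad\forall j\in\{1,\ldots,k\}
\qquad\text{and}\qquad
\det\Sigma^d_\mu(f)\ge\eta .
\end{equation}
Then, for all Borel sets $A\subset\R^k$,
\[
\mu(f\in A)\le C(\eta,k,d)\,a^{-k\alpha/2}\bigl(\lambda_k(A)\bigr)^{\alpha}.
\]
\end{theorem}

The exponent cannot be increased, see \cite[Example~1.6]{KZ}.

\subsection{The dimension-free fractional regularity estimate}

Given a probability measure $\nu$ on $\R^k$ and $t>0$, let $\sigma(\nu,t)$ be the
supremum of $\int\partial_\theta\varphi\,d\nu$ over all unit vectors $\theta$ and
all $\varphi\in C_b^\infty(\R^k)$ with $\|\varphi\|_\infty\le t$ and
$\|\partial_\theta\varphi\|_\infty\le1$. A bound $\sigma(\nu,t)\le Ct^\alpha$
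means that $\nu$ has a density in the Nikolskii--Besov space
$B^\alpha_{1,\infty}(\R^k)$. The second result is \cite[Theorem~1.7]{KZ}.

\begin{theorem}\label{th-besov}
Under the assumptions of Theorem~\ref{th-set},
\[
\sigma(\mu\circ f^{-1},t)\le C(\eta,k,d)\,a^{-\alpha/2}\,t^\alpha
\quad\forall t>0 .
\]
\end{theorem}

\begin{remark}
The statement in \cite{KZ} also involves an upper bound for the variances, which
rescaling shows to be unnecessary. The dependence on $\eta$ is not quantified
in \cite{KZ}. We show in Section~\ref{sect-explicit} that both theorems hold with
$C(\eta,k,d)=C(k,d)\,\eta^{-(k-1)\alpha/2}$.
\end{remark}

\subsection{Strategy of the proof}

From \cite{KZ} we keep the general plan: reduce the dimension, use Perron's
theorem to see that the Jacobian matrix is nondegenerate, and treat separately
the set where a Jacobian determinant is small. The simplification rests on three
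observations.

First, the hypothesis involves only finitely many moments of $\hat f$, and the
conclusion involves one more integral. All these numbers can be reproduced
\emph{exactly} by a log-concave measure of dimension at most $N(k,d)$: take the
admissible measure whose barycenter is farthest from the origin
(Lemma~\ref{lem-reduction}). This replaces the localization theorem, the net
argument, and the truncation used in \cite{KZ}, where the reduced dimension also
depends on $\eta$. The lemma is a variant of the theorem of Fradelizi and
Gu\'edon~\cite{FG}, and the bisection in its proof is the one used in \cite{FG}
and by Lov\'asz and Simonovits~\cite{LS}. Localization with moment constraints
was applied to scalar polynomial images in \cite{Kos18}.

Second, in bounded dimension all log-concave measures are, up to an affine map,
dominated by a multiple of one fixed measure. Compactness in the space of
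coefficients then gives one large coordinate minor (Lemma~\ref{lem-minor}).
We do not average over the Grassmannian or pass to limits of isotropic measures.

Third, along a line the weight arising in the integration by parts is a rational
function, so it is monotone on boundedly many intervals, as in van der Corput's
lemma. Applying this on the level sets of the density
(Lemma~\ref{lem-fixed}), we avoid the Piola identity, the smoothing, and the
Markov--Bernstein and section estimates used in \cite{KZ}. The change of variables
in the same lemma follows \cite{CRW,KZ}. In place of the Carbery--Wright
inequality, we use the ray argument of Brudnyi and Ganzburg~\cite{BG}
(Lemma~\ref{lem-sublevel}).

\subsection{Notation and classical facts}

Log-concave measures are always probability measures. We denote Lebesgue measure
on $\R^k$ by $\lambda_k$, the Jacobian matrix of $g$ by $J_g$, and the closed unit
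ball of $\R^n$ by $B$. For a polynomial $P$ we put $\|P\|:=\max_B|P|$. The class
$C_b^\infty$ consists of the bounded smooth functions with bounded derivatives of
all orders. In Sections~\ref{sect-fixed}, \ref{sect-minor}, and
\ref{sect-explicit}, the letters $C,c$ stand for positive constants depending
only on $n,k,d$.

Besides the area formula, we use the following classical results.

\begin{itemize}
\item \emph{Borell}~\cite{Borell}. A log-concave measure has a log-concave density
on the affine hull of its support. Log-concavity is preserved by affine maps, by
weak limits, and by conditioning on closed convex sets of positive measure.
Moreover, $\int|x|^q\,d\mu\le C(q)(\int|x|^2\,d\mu)^{q/2}<\infty$ for $q\ge2$.

\item \emph{John.} Each convex body in $\R^n$ has an affine image $K$ with
$B\subset K\subset nB$.

\item \emph{Borsuk--Ulam.} A continuous odd map $S^{m-1}\to\R^p$ has a zero if
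$m>p$.

\item \emph{B\'ezout.} If $g\in\mathcal P_d(\R^k;\R^k)$ and $w\in\R^k$, then at most
$d^k$ points satisfy $g=w$ and $\det J_g\ne0$.

\item \emph{Perron} \cite[Theorem~1.1]{Ploski}. Any $r+1$ elements of
$\mathcal P_d(\R^r)$ satisfy a nontrivial polynomial relation of degree at most
$d^r$. Combined with the Jacobian criterion, this has the following form
\cite[Corollary~5 and Theorem~6]{BMS}: if $g\in\mathcal P_d(\R^n;\R^k)$ and $J_g$
has rank less than $k$ everywhere, then $Q(g)\equiv0$ for some nonzero
$Q\in\mathcal P_{d^{k-1}}(\R^k)$.
\end{itemize}

\subsection{Structure of the paper}

Section~\ref{sect-fixed} contains both estimates in a fixed dimension, in terms of
a minor of the Jacobian matrix. Section~\ref{sect-minor} bounds this minor from
below, and Section~\ref{sect-main} reduces the dimension and completes the proof.
Section~\ref{sect-explicit}, on the dependence on $\eta$, is not needed for the
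main theorems.

\section{Dimension-dependent estimates in terms of one minor}\label{sect-fixed}

\subsection{Normalization and sublevel sets}

We start with a well-known normalization.

\begin{lemma}\label{lem-position}
There is $L=L(n)$ such that every absolutely continuous log-concave measure on
$\R^n$ has an invertible affine image with a log-concave density $\varrho$
satisfying
\begin{equation}\label{eq-position}
L^{-1}I_B(x)\le\varrho(x)\le Le^{-|x|/L}\quad\forall x\in\R^n .
\end{equation}
\end{lemma}

\begin{proof}
Take the upper semicontinuous version of the density, and let
$M=\varrho(x_0)$ be its maximum. By John's theorem, we may assume that the convex
body $\{\varrho\ge M/e\}$ lies between $B$ and $nB$. Then $|x_0|\le n$, and
$\varrho<M/e$ on the sphere $|x-x_0|=3n$. Log-concavity along the rays from $x_0$
gives $\varrho(x)\le Me^{1-|x-x_0|/(3n)}$ for all $x$. Hence
$Me^{-1}I_B\le\varrho\le Me^{2-|x|/(3n)}$, and integration shows that
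$c\le M\le C$.
\end{proof}

We call $(\mu,g)$ a \emph{standard pair} on $\R^n$ if $\mu$ has a log-concave
density satisfying \eqref{eq-position} and the components of
$g\in\mathcal P_d(\R^n;\R^k)$ have mean $0$ and variance $1$ with respect to
$\mu$. In this case
\begin{equation}\label{eq-coeff}
\int_Bg_j^2\,dx\le L\quad\forall j\in\{1,\ldots,k\},
\end{equation}
so all coefficients of $g$ are bounded by $C$.

\begin{lemma}\label{lem-sublevel}
Let the density of $\mu$ satisfy \eqref{eq-position}, and let
$P\in\mathcal P_D(\R^n)$ be nonzero. Then
\[
\mu\bigl(|P|\le\varepsilon^D\|P\|\bigr)\le C\varepsilon\quad\forall\varepsilon>0 .
\]
\end{lemma}

\begin{proof}
We may assume that $\varepsilon\le1/2$. Pick $x_0\in B$ with $|P(x_0)|=\|P\|$. For
a unit vector $\xi$, write $P(x_0+r\xi)=P(x_0)\prod_i(1-r/z_i)$, with at most $D$
complex roots $z_i$. If $r>0$ and $|P(x_0+r\xi)|\le\varepsilon^D\|P\|$, then
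$|1-r/z_i|\le\varepsilon$ for some $i$, and so
\[
(1-\varepsilon)|z_i|\le r\le(1+\varepsilon)|z_i| .
\]
The set of all such $r$ has measure at most
$D\log\frac{1+\varepsilon}{1-\varepsilon}\le4D\varepsilon$ with respect to $dr/r$.
Since $r^n\varrho(x_0+r\xi)\le C$, integration in polar coordinates centered at
$x_0$ gives the claim.
\end{proof}

\subsection{The set estimate and the regularity estimate}

To treat both theorems at once, we say that $h\colon\R^k\to[-1,1]$ is a
\emph{test function of size $\tau$} in either of the following cases:
\begin{enumerate}
\item[(i)] $h$ is continuous, nonnegative, and $\|h\|_{L^1(\R^k)}\le\tau$;
\item[(ii)] $h=\partial_v\varphi$, where $v\in\R^k$, $\varphi\in C_b^\infty(\R^k)$,
and $|v|\,\|\varphi\|_\infty\le\tau$.
\end{enumerate}

\begin{lemma}\label{lem-fixed}
Let $(\mu,g)$ be a standard pair on $\R^n$, $n\ge k$, and let $J\not\equiv0$ be a
$k\times k$ minor of $J_g$. Then every test function $h$ of size $\tau>0$
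satisfies
\[
\Bigl|\int h(g)\,d\mu\Bigr|\le C\Bigl(\frac{\tau}{\|J\|}\Bigr)^{\alpha}.
\]
\end{lemma}

\begin{proof}
It is enough to show that
\begin{equation}\label{eq-good}
\Bigl|\int_{\{|J|>s\}}h(g)\,d\mu\Bigr|\le\frac{C\tau}{s}\quad\forall s>0 .
\end{equation}
Indeed, $\deg J\le D$ and $|h|\le1$. Taking $s=\varepsilon^D\|J\|$ and applying
Lemma~\ref{lem-sublevel}, we then get
\[
\Bigl|\int h(g)\,d\mu\Bigr|\le C\varepsilon+\frac{C\tau}{\varepsilon^D\|J\|},
\]
and we choose $\varepsilon=(\tau/\|J\|)^\alpha$. After renumbering the coordinates,
$J=\det W$, where $W=(\partial_jg_i)_{1\le i,j\le k}$.

\smallskip

{\bf Case (i).}
Write $x=(y,z)\in\R^k\times\R^{n-k}$ and fix $z$. By the area formula and
B\'ezout's theorem,
\[
\int_{\{y\colon|J(y,z)|>s\}}h(g(y,z))\,dy
\le\frac1s\int_{\R^k}h(g(y,z))\,|J(y,z)|\,dy\le\frac{d^k\tau}{s}.
\]
Since $\varrho(y,z)\le Le^{-|z|/L}$, integration in $z$ gives \eqref{eq-good}.

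\smallskip

{\bf Case (ii).}
Put $V:=\operatorname{adj}(W)v$ and $\Phi:=\varphi\circ g$. By \eqref{eq-coeff},
the $V_j$ are polynomials of degree at most $D$ with coefficients bounded by
$C|v|$. The identity $WV=Jv$ and the chain rule give
\begin{equation}\label{eq-cramer}
h(g)=\sum_{j=1}^k\frac{V_j}{J}\,\partial_j\Phi\quad\text{on }\{J\ne0\}.
\end{equation}
Let $K\subset RB$ be convex, and consider a line parallel to the $j$-th axis.
On this line, $w:=V_j/J$ is a rational function of bounded degree. Therefore the
intersection of the line with $K\cap\{|J|>s\}$ splits into at most $C$ intervals
$I$ on which $w$ is monotone. On each of them, integration by parts yields
\[
\Bigl|\int_Iw\,\partial_j\Phi\,dx_j\Bigr|
\le\|\varphi\|_\infty\Bigl(2\sup_I|w|+\int_I|\partial_jw|\,dx_j\Bigr)
\le4\|\varphi\|_\infty\sup_I|w|
\le C(1+R)^D\,\frac\tau s .
\]
Integrating over the other $n-1$ coordinates and using \eqref{eq-cramer}, we obtain
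\[
\Bigl|\int_{K\cap\{|J|>s\}}h(g)\,dx\Bigr|\le C(1+R)^{n+D}\,\frac\tau s .
\]
Finally, $\varrho=\int_0^LI_{\{\varrho>u\}}\,du$, and the set $\{\varrho>u\}$ is convex
and lies in the ball of radius $L\log(L/u)$ centered at the origin. As
$\int_0^L(1+L\log(L/u))^{n+D}\,du<\infty$, Fubini's theorem gives \eqref{eq-good}.
\end{proof}

\section{Control of a minor by the covariance of the extended mapping}
\label{sect-minor}

\begin{lemma}\label{lem-minor}
Let $(\mu,g)$ be a standard pair on $\R^n$ with $\det\Sigma^d_\mu(g)\ge\eta>0$. Then
$n\ge k$, and some $k\times k$ minor $J$ of $J_g$ satisfies $\|J\|\ge\delta$, where
$\delta=\delta(\eta,n,k,d)>0$.
\end{lemma}

\begin{proof}
Let $\gamma$ be the probability measure with density proportional to
$e^{-|x|/L}$. By \eqref{eq-position}, $\mu\le C_0\gamma$ with $C_0=C_0(n)$. Hence,
for every polynomial $P$,
\[
\Var_\mu(P)\le\int\Bigl(P-\int P\,d\gamma\Bigr)^2d\mu\le C_0\Var_\gamma(P).
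\]
Thus $\Sigma^d_\mu(g)\le C_0\Cov_\gamma(F(g))$ as nonnegative quadratic forms. The
determinant is monotone on such forms, so by \eqref{eq-coeff} the mapping $g$ belongs to
\[
\mathcal K:=\Bigl\{G\in\mathcal P_d(\R^n;\R^k)\colon\
\max_j\int_BG_j^2\,dx\le L,\ \ \det\bigl(C_0\Cov_\gamma(F(G))\bigr)\ge\eta\Bigr\}.
\]
This set is compact and depends only on $\eta,n,k,d$.

Suppose that $G\in\mathcal K$ and $J_G$ has rank less than $k$ everywhere. By
Perron's theorem, $Q(G)\equiv0$ for a nonzero $Q\in\mathcal P_{d^{k-1}}(\R^k)$. The
coefficients of $Q-Q(0)$ then form a nonzero vector in the kernel of
$\Cov_\gamma(F(G))$, which is impossible. Consequently $n\ge k$, and the largest of
the norms of the $k\times k$ minors of $J_G$ is a positive continuous function on
$\mathcal K$. Let $\delta$ be its minimum.
\end{proof}

\section{Proof of the main theorems}\label{sect-main}

The following lemma removes the dependence on the dimension.

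\begin{lemma}\label{lem-reduction}
Let $\mu$ be a log-concave measure on $\R^n$, and let $u\colon\R^n\to\R^p$ be a
continuous mapping of at most polynomial growth. Then there is a log-concave
measure $\nu$, concentrated on an affine subspace of dimension at most $p+1$, such
that $\int u\,d\nu=\int u\,d\mu$.
\end{lemma}

\begin{proof}
Let $U\colon\R^n\to\R^{p+1}$ be the mapping $(u(x),|x|^2)$ minus its mean with
respect to $\mu$. Let $\mathcal S$ be the set of log-concave measures $\nu$ with
$\int U\,d\nu=0$; it contains $\mu$. Its members have the same second moment, so
their moments of each order are uniformly bounded. Hence $\mathcal S$ is tight, and
$U$ and $x$ are uniformly integrable over $\mathcal S$. It follows that $\mathcal S$ is
weakly compact and that the barycenter is continuous on it. Choose
$\nu\in\mathcal S$ whose barycenter $b$ has the largest Euclidean norm.

Let $b+H$ be the affine hull of the support of $\nu$, where $H$ is a linear
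subspace, and suppose that $\dim H>p+1$. Every hyperplane of $b+H$ has
$\nu$-measure zero, so the map
\[
\xi\mapsto\int_{\{\langle x-b,\xi\rangle\ge0\}}U\,d\nu
\]
is continuous and odd on the unit sphere of $H$. By the Borsuk--Ulam theorem, it
vanishes at some $\xi$. Both half-spaces $\{\pm\langle x-b,\xi\rangle\ge0\}$ have
positive measure, because $b$ is the barycenter. Conditioning $\nu$ on them gives
two members of $\mathcal S$. Their barycenters $b_+$ and $b_-$ lie strictly on
opposite sides of the dividing hyperplane, and $b$ lies strictly between them.
Strict convexity of $|\cdot|^2$ gives $|b|<\max\{|b_+|,|b_-|\}$, contrary to the
choice of $\nu$.
\end{proof}

\medskip

\noindent
{\bf Proof of Theorems~\ref{th-set} and~\ref{th-besov}.}

{\bf Step 1.}
We claim that every test function $h$ of size $\tau>0$ satisfies
\begin{equation}\label{eq-claim}
\Bigl|\int h(\hat f)\,d\mu\Bigr|\le C(\eta,k,d)\,\tau^\alpha .
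\end{equation}
Apply Lemma~\ref{lem-reduction} to the mapping $u$ whose components are $h(\hat f)$
and the monomials $\hat f^{\mathbf m}$ with $1\le|\mathbf m|\le2d^{k-1}$. The affine
hull of the support of the resulting measure $\nu$ has dimension
\[
m\le N:=\binom{2d^{k-1}+k}{k}+1 .
\]
The means and variances of the $\hat f_j$, the covariance matrix of $F(\hat f)$,
and the integral of $h(\hat f)$ are the same for $\nu$ as for $\mu$. In particular,
$m\ge1$.

Identify this affine hull with $\R^m$, using the affine coordinates given by
Lemma~\ref{lem-position}, and let $g$ be the restriction of $\hat f$ to it. Then
$(\nu,g)$ is a standard pair on $\R^m$, and
$\Sigma^d_\nu(g)=\Sigma^d_\mu(f)$. By Lemmas~\ref{lem-minor} and~\ref{lem-fixed},
\[
\Bigl|\int h(\hat f)\,d\mu\Bigr|=\Bigl|\int h(g)\,d\nu\Bigr|
\le C(m,k,d)\Bigl(\frac{\tau}{\delta(\eta,m,k,d)}\Bigr)^\alpha .
\]
Taking the largest of these constants over $m\le N$ proves \eqref{eq-claim}.

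\smallskip

{\bf Step 2.}
Write $f=y_0+S\hat f$, where $y_0=\int f\,d\mu$ and $S$ is diagonal. By
\eqref{eq-hyp}, the diagonal entries of $S$ are at least $\sqrt a$.

Let $A\subset\R^k$ be compact and nonempty, and put $A':=S^{-1}(A-y_0)$. The
functions $h_\ell:=\max\{0,1-\ell\operatorname{dist}(\cdot,A')\}$ decrease to
$I_{A'}$ as $\ell\to\infty$. Applying \eqref{eq-claim} to them, we get
\[
\mu(f\in A)=\mu(\hat f\in A')\le C(\eta,k,d)\bigl(\lambda_k(A')\bigr)^\alpha
\le C(\eta,k,d)\bigl(a^{-k/2}\lambda_k(A)\bigr)^\alpha .
\]
Inner regularity extends this to Borel sets and proves Theorem~\ref{th-set}.

Now let $\theta$ and $\varphi$ be as in the definition of $\sigma(\cdot,t)$. The
function $h(y):=(\partial_\theta\varphi)(y_0+Sy)$ is the derivative of
$y\mapsto\varphi(y_0+Sy)$ along $v=S^{-1}\theta$, so it is a test function of size
$a^{-1/2}t$. Since $h(\hat f)=(\partial_\theta\varphi)(f)$, estimate
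\eqref{eq-claim} proves Theorem~\ref{th-besov}.
\qed

\section{Dependence on the nondegeneracy parameter}\label{sect-explicit}

The number $N$ above does not depend on $\eta$. Hence the next lemma shows that
Theorems~\ref{th-set} and~\ref{th-besov} hold with
\[
C(\eta,k,d)=C(k,d)\,\eta^{-(k-1)\alpha/2}.
\]
Its proof uses Perron's theorem only for $r+1$ polynomials in $r$ variables, and
does not use the Jacobian criterion.

\begin{lemma}
In Lemma~\ref{lem-minor}, one can take $\delta=c\,\eta^{(k-1)/2}$.
\end{lemma}

\begin{proof}
For a differential form $\omega$ with polynomial coefficients, let $\|\omega\|$ be
the largest norm of a coefficient. Put $\omega_r:=\dd g_1\wedge\ldots\wedge\dd g_r$.
The coefficients of $\omega_k$ are the $k\times k$ minors of $J_g$. By
\eqref{eq-position} and the equivalence of norms on $\mathcal P_d(\R^n)$, we have
$1\le\int(g_1-g_1(0))^2\,d\mu\le C\|\omega_1\|^2$. It therefore suffices to prove that
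\begin{equation}\label{eq-step}
\|\omega_{r+1}\|\ge c\sqrt\eta\,\|\omega_r\|
\quad\text{whenever }1\le r<k\text{ and }\omega_r\ne0 .
\end{equation}

{\bf Step 1.}
Let $\omega$ be an $r$-form with coefficients in $\mathcal P_D(\R^n)$, and let $\Delta$
be the coefficient of $\dd x_1\wedge\ldots\wedge\dd x_r$. Suppose that
$|\Delta(z)|=\|\omega\|$ for some $z\in B$, and that $P\in\mathcal P_{d^k}(\R^n)$
vanishes on $E:=z+\operatorname{span}\{e_1,\ldots,e_r\}$. We claim that
\begin{equation}\label{eq-wedge}
\|\omega\wedge\dd P\|\ge c\,\|\omega\|\,\|P\| .
\end{equation}
The triples $(\omega,P,z)$ of this kind with $\|\omega\|=\|P\|=1$ form a compact set,
so we only have to check that $\omega\wedge\dd P\ne0$ for them. Define the order of a
polynomial as the lowest total degree occurring in its expansion in the variables
$x_j-z_j$, $j>r$. Then $\Delta$ has order $0$, and $P$ has some order $\ell\ge1$. For
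a suitable $j>r$, the order of $\partial_jP$ is exactly $\ell-1$, whereas
$\partial_1P,\ldots,\partial_rP$ have order at least $\ell$. The coefficient of
$\dd x_1\wedge\ldots\wedge\dd x_r\wedge\dd x_j$ in $\omega\wedge\dd P$ has the form
$\Delta\,\partial_jP+\sum_{i\le r}q_i\,\partial_iP$ with polynomials $q_i$. It has
order $\ell-1$ and is therefore nonzero.

\smallskip

{\bf Step 2.}
Renumber the coordinates and choose $z$ so that $\omega=\omega_r$ is as in Step~1.
Perron's theorem on $E$ gives a nonconstant $Q\in\mathcal P_{d^r}(\R^{r+1})$ such that
$P:=Q(g_1,\ldots,g_{r+1})$ vanishes on $E$. Scale $Q$ so that the coefficients of
$Q-Q(0)$ form a unit vector. By \eqref{eq-position} and \eqref{eq-coeff}, the entries
of $\Sigma^d_\mu(g)$ are bounded by $C$, so its least eigenvalue is at least $c\eta$.
Thus
\[
c\eta\le\Var_\mu(P)\le C\|P\|^2 .
\]
On the other hand, the chain rule gives
\[
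\omega_r\wedge\dd P=(\partial_{r+1}Q)(g_1,\ldots,g_{r+1})\,\omega_{r+1},
\]
so $\|\omega_r\wedge\dd P\|\le C\|\omega_{r+1}\|$. Together with \eqref{eq-wedge}, these
two bounds give \eqref{eq-step}.
\end{proof}

\end{document}
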